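\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\proof{\noindent{\em Proof: }}
\def\qed{\hfill$\Box$\medskip}
\def\A{{\mathcal A}}
\def\E{{\mathbb E}}

\begin{document}

\title{A Short Proof of the Crossing Lemma for Jordan Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two curves in the plane {\em touch} if they meet exactly once and do not cross. Consider $n$ simple curves in general position, with a set $X$ of intersection points and a set $T\subseteq X$ of touching points. Pach, Rubin and Tardos proved that $|X|/|T|$ is at least a constant times $(\log\log(|T|/n))^{1/504}$, and at least a constant times $(\log\log n)^{1/12}$ if every two curves meet. We give a short proof of both statements, with the larger factors $(\log(|T|/n))^{1/30}$ and $(\log n)^{1/30}$. It uses one round of random sampling, Euler's formula, the K\H{o}v\'ari--S\'os--Tur\'an theorem and the planar separator theorem.

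\smallskip
In particular, we obtain a short proof of the Richter--Thomassen conjecture.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

\noindent{\bf Crossings and touchings.}
By the Crossing Lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{L}, a drawing of a graph of large average degree has far more crossings than edges. Pach, Rubin and Tardos~\cite{PRT18} found a counterpart for curves, in which touching pairs take the place of edges. If $n$ curves in general position have $\tau$ touching pairs and $\tau/n$ is large, then they have $\Omega(\tau(\log\log(\tau/n))^{1/504})$ intersection points. For pairwise intersecting curves, they obtained $\Omega(\tau(\log\log n)^{1/12})$. Their proof is a multi-phase charging scheme with a delicate topological analysis, followed by two reductions that remove the assumption of pairwise intersection. We know of no other proof.

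They conjectured that the right factor is $\log(\tau/n)$. A construction of Fox, Frati, Pach and Pinchasi~\cite{FFPP10} shows that nothing larger is possible. For graphs of continuous functions on the real line, the factor $\sqrt{\log(\tau/n)/\log\log(\tau/n)}$ was established in~\cite{PRT15}.

\medskip
\noindent{\bf The Richter--Thomassen conjecture.}
These results grew out of a question of Richter and Thomassen~\cite{RiT95}: must $n$ closed curves in general position, every two of which meet, have $(1-o(1))n^2$ or more intersection points? Touching pairs are the only obstacle, as every other pair contributes two points. After partial results by Salazar~\cite{Sa99}, Mubayi~\cite{Mu02} and Pach, Rubin and Tardos~\cite{PRT15}, the question was answered affirmatively in~\cite{PRT16,PRT18}.

\medskip
\noindent{\bf Boundedly many intersections per pair.}
The problem is much easier if any two curves meet at most a constant number of times. Salazar~\cite{Sa99} treated pairwise intersecting closed curves of this kind by excluding a complete bipartite graph of touchings and applying the K\H{o}v\'ari--S\'os--Tur\'an theorem. Bechler-Speicher~\cite{Be19} dropped the assumption of pairwise intersection, and used separators to obtain a Crossing Lemma with a polynomial factor. Keszegh and P\'alv\"olgyi~\cite{KP23} showed by a short argument that curves meeting at most $m$ times per pair have no $K_{m+3,s}$ of touchings, for a suitable $s=s(m)$. See Ackerman and Keszegh~\cite{AK26} for recent progress on the case $m=1$. We will show that a random sample of {\em arbitrary} curves can be cut into few pieces to which arguments of this type apply.

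\subsection{Our results}

A {\em curve} is a simple arc or a simple closed curve in the plane. A family of curves is in {\em general position} if any two of them have finitely many common points and no point lies on three of them. A point lying on two curves is an {\em intersection point}. It is a {\em touching point}, or a {\em touching}, if the two curves have no other common point and do not cross at it. For a family $\A$, we write $X$ for the set of intersection points and $T\subseteq X$ for the set of touching points. Logarithms are binary, and all implied constants are absolute.

\begin{theorem}\label{main}
For every family of $n$ curves in general position with $|X|\ge 2n$, we have
$$|X|=\Omega\left(|T|\left(\log\frac{|X|}{n}\right)^{1/30}\right).$$
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{param}
Let $k$ be a positive integer. For every family of $n$ arcs in general position with $|X|\ge k^{2k}n$, we have $|T|=O(|X|/k^{1/29})$.
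\end{theorem}

\noindent{\em Proof of Theorem~\ref{main} (using Theorem~\ref{param}):}
Open each closed curve by deleting a small piece that avoids $X$. This changes neither $X$ nor $T$. Let $k$ be the largest integer with $k^{2k}\le |X|/n$. Then $\log(|X|/n)<2(k+1)\log(k+1)=O(k^{30/29})$, and therefore $(\log(|X|/n))^{1/30}=O(k^{1/29})$. \qed

Theorem~\ref{main} yields all the results of~\cite{PRT18}, with stronger bounds. Part (i) below implies Theorem~4 of that paper, part (ii) implies its Theorems~1 and~2, and part (iii) implies its Theorem~3, the Richter--Thomassen conjecture. The conjectured factor $\log(|T|/n)$ is not reached.

\begin{theorem}\label{consequences}
Let $\A$ be a family of $n\ge2$ curves in general position.
\begin{itemize}
\item[(i)] If $|T|\ge2n$, then $|X|=\Omega\big(|T|(\log(|T|/n))^{1/30}\big)$.
\item[(ii)] If at least half of the curves are pairwise intersecting, then $|X|=\Omega\big(|T|(\log n)^{1/30}\big)$.
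\item[(iii)] If all curves are closed and pairwise intersecting, then $|X|\ge\big(1-O((\log n)^{-1/30})\big)n^2$.
\end{itemize}
\end{theorem}

\noindent{\em Proof of Theorem~\ref{consequences} (using Theorem~\ref{main}):}
Part (i) follows from $|X|\ge|T|$. Part (ii) is trivial for bounded $n$, and for large $n$ it follows from $|X|\ge\binom{\lceil n/2\rceil}{2}$. In part (iii), two curves that do not touch meet at least twice, by the Jordan curve theorem. Hence $|X|+|T|\ge n(n-1)$, while $|T|=O(|X|/(\log n)^{1/30})$ by (ii). \qed

\subsection{Organization and overview}

Section~\ref{Sec:Proof} contains the proof of Theorem~\ref{param}. A {\em lens} is the portion of one arc between two consecutive meetings with another, and a touching is {\em free} if it lies on no lens. In Sections~\ref{Subsec:Free} and~\ref{Subsec:Sep}, we show that free touchings are rare. In Sections~\ref{Subsec:Rules} and~\ref{Subsec:Wrap}, we sample the arcs and cut them so that every surviving touching becomes free.

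The reason that few cuts suffice is the following. Measure a lens by the number of touchings on it, and keep each arc with probability $p$. A lens much shorter than $1/p$ is likely to lose all its touchings, and then it needs no cut. Lenses much longer than $1/p$ can all be destroyed together, by widely spaced cuts. Only lenses of length about $1/p$ are expensive, and by the pigeonhole principle we can choose $p$ so that there are few of them.

Several ingredients come from earlier work. One-sided lenses, and the idea that a lens matters only at the scale given by its length, are taken from~\cite{PRT18}. Cutting curves to eliminate lenses goes back to Tamaki and Tokuyama~\cite{TT98}, and the sampling is in the style of Clarkson and Shor~\cite{CS89}. Lemma~\ref{biclique} adapts the lemma of Keszegh and P\'alv\"olgyi~\cite{KP23} mentioned above; we use their pigeonhole step and finish with Euler's formula. Lemma~\ref{fewfree} combines separators with a Tur\'an-type bound, as was done in~\cite{PST00} for graphs and in~\cite{Be19} for curves. The new step is the reduction to free touchings.

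\section{Proof of Theorem~\ref{param}}\label{Sec:Proof}

From now on, all families consist of arcs in general position. The union of such a family is a finite plane graph, so the arcs may be thought of as polygonal. We rely on two classical results.

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}]\label{KST}
For all positive integers $r,s$ there is a constant $C$ such that every $m$-vertex graph with no subgraph $K_{r,s}$ has at most $Cm^{2-1/r}$ edges.
\end{theorem}

\begin{theorem}[Lipton and Tarjan~\cite{LT80}]\label{LT}
Let $k\ge1$. From every planar graph with $v$ vertices one can delete $O(v/k)$ vertices so that each remaining component has at most $k^2$ vertices.\footnote{This is the separator theorem of~\cite{LT79}, applied repeatedly. While some component has $m>k^2$ vertices, delete $O(\sqrt m)$ of them to break it into components of size at most $2m/3$, and charge $O(1/\sqrt m)$ to each of its vertices. The charges to any one vertex are dominated by a geometric series with sum $O(1/k)$.}
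\end{theorem}

\subsection{Lenses and free touchings}\label{Subsec:Free}

Let $a$ and $a'$ be distinct arcs of a family. A subarc of $a$ joining two points of $a\cap a'$ that are consecutive along $a$ is called a {\em lens}, and $a$ and $a'$ are its {\em defining arcs}. Orient all arcs arbitrarily. At most two lenses start at any point of $X$, so there are at most $2|X|$ lenses. The endpoints of a lens are not touching points, because its defining arcs meet more than once.

A touching point is {\em free} if it lies on no lens. Equivalently, there are no two arcs $a,a'$ such that it lies on $a$ between two points of $a\cap a'$.

To {\em cut} an arc is to delete a tiny open subarc of it. Each cut increases the number of arcs by at most one. We call the resulting arcs {\em pieces}; pieces of the same arc are disjoint. If we cut or discard some arcs, then a free touching that still lies on two arcs is still a free touching.

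We also need the standard fact that if any two arcs of a family are disjoint or touch, then the graph of touching pairs is planar. Indeed, two arcs do not cross at a touching point, so we can pull them slightly apart there and join them by a short segment. Contracting every arc to a point then gives a plane drawing of the graph.

\begin{lemma}\label{biclique}
A family of $m$ arcs has $O(m^{29/15})$ free touchings.
\end{lemma}

\proof
Join two arcs by an edge if they meet at a free touching. By Theorem~\ref{KST}, it suffices to show that this graph contains no $K_{15,s}$ with $s=2\cdot15^{15}+1$. Suppose that it does, with $15$ {\em red} arcs on one side and $s$ {\em blue} arcs on the other.

For every red arc $a$ and every other red arc $a'$, remove from $a$ its smallest subarc containing $a\cap a'$. This set is empty, a single point of $a\cap a'$, or a union of lenses, so it contains no red--blue touching. Each red arc falls into at most $15$ connected {\em parts}. The red parts are pairwise disjoint, and they contain all red--blue touchings.

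Every blue arc touches exactly one part of each red arc, and there are at most $15^{15}$ possibilities for these parts. Hence some three blue arcs touch the same $15$ red parts. Discard all other blue arcs and red parts.

Now split the three blue arcs against each other in the same way. This gives at most $9$ pairwise disjoint blue parts, which contain all $45$ remaining red--blue touchings. Shorten the parts slightly to make them closed arcs with the same touchings. We have at most $24$ arcs, any two of which are disjoint or touch. Their touching graph is planar and bipartite, and it has $45$ edges. But Euler's formula allows at most $2\cdot24-4=44$. \qed

\subsection{Separation}\label{Subsec:Sep}

We next obtain a bound in terms of the number of intersection points.

\begin{lemma}\label{fewfree}
For every $k\ge1$, a family of $n$ arcs with $x$ intersection points has
$$O\left(k^{28/29}\left(n+\frac xk\right)\right)$$
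free touchings.
\end{lemma}

\proof
Let $H$ be the planar graph on the intersection points in which two points are adjacent if they are consecutive along an arc. By Theorem~\ref{LT}, there is a set $S$ of $O(x/k)$ vertices such that every component of $H-S$ has at most $k^2$ vertices. Cut both arcs at every point of $S$. This leaves at most $n+2|S|$ pieces, and the vertices of $H$ on any one piece all belong to the same component of $H-S$.

Consider a component whose vertices lie on $m$ pieces and include $t$ of the original free touchings. These are free touchings of the $m$ pieces, so $t=O(m^{29/15})$ by Lemma~\ref{biclique}. We also have $t\le k^2$, whence
$$t=t^{14/29}\cdot t^{15/29}=O(k^{28/29}m).$$
Summing over the components, we find that there are at most $|S|+O(k^{28/29}(n+2|S|))$ free touchings in all. \qed

\subsection{The cutting rules}\label{Subsec:Rules}

Fix $k$ and a family $\A$ of $n$ arcs as in Theorem~\ref{param}. The {\em length} of a lens of $\A$ is the number of points of $T$ on it. The $k$ intervals $[k^{2j},k^{2j+2})$, for $0\le j<k$, are disjoint. Therefore, we can choose $j$ so that at most $2|X|/k$ lenses have their length in the $j$th interval. Set
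$$\ell=k^{2j}\qquad\mbox{and}\qquad p=\frac1{k\ell}.$$
Call a lens {\em short} if its length is less than $\ell$, {\em long} if its length is at least $k^2\ell$, and {\em medium} otherwise. Thus, there are at most $2|X|/k$ medium lenses.

Select each arc of $\A$ independently with probability $p$, and discard the others. A point of $X$ {\em survives} if both arcs through it are selected. We cut the selected arcs by three rules, placing all cuts away from $X$. Lenses and their lengths always refer to the original family $\A$.

\medskip
\noindent{\bf First cutting rule.} Along each selected arc, count the points of $T$, surviving or not, and cut immediately after every $(k^2\ell)$th one.

\medskip
\noindent{\bf Second cutting rule.} Make one cut in each medium lens whose defining arcs are both selected.

\medskip
\noindent{\bf Third cutting rule.} Make one cut in each short lens whose defining arcs are both selected and which contains a surviving point of $T$.

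\medskip
Let $\A'$ be the resulting family of pieces. Its set $X'$ of intersection points consists exactly of the surviving points of $X$.

\begin{claim}\label{allfree}
Every surviving point of $T$ is a free touching of $\A'$.
\end{claim}

\proof
Such a point $t$ is clearly a touching point of $\A'$. Suppose that it lies on a piece $a^*$ of an arc $a$, between two points where $a^*$ meets another piece. The other piece comes from a selected arc $a'\ne a$. The points of $a\cap a'$ nearest to $t$ on either side along $a$ bound a lens of $\A$. This lens contains $t$ and is contained in $a^*$, so it has not been cut.

However, if the lens is long, then its interior contains $k^2\ell$ consecutive points of $T$ along $a$, and the first rule cuts it. If it is medium, the second rule cuts it. If it is short, the third rule does. \qed

\begin{claim}\label{fewpieces}
We have $\E[|\A'|]\le7p^2|X|/k$.
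\end{claim}

\proof
Since $k^2\ell\le k^{2k}\le|X|/n$, the expected number of selected arcs is
$$pn=\frac{p^2}{k}\cdot k^2\ell n\le\frac{p^2|X|}{k}.$$
It remains to show that each rule makes at most $2p^2|X|/k$ cuts in expectation.

If all arcs were selected, the first rule would make at most $2|T|/(k^2\ell)=2p|T|/k$ cuts. Each of them is actually made with probability $p$, and $|T|\le|X|$.

The second rule cuts each of the at most $2|X|/k$ medium lenses with probability $p^2$.

For the third rule to cut a given short lens, we must select its two defining arcs and at least one of the fewer than $\ell$ arcs that touch it at a point of $T$. The latter arcs are distinct from the defining arcs, so this happens with probability at most $p^2\cdot\ell p=p^2/k$. There are at most $2|X|$ short lenses. \qed

\subsection{Wrapping up the proof of Theorem~\ref{param}}\label{Subsec:Wrap}

By Claim~\ref{allfree} and Lemma~\ref{fewfree}, for every outcome of the selection we have
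$$|T\cap X'|=O\left(k^{28/29}\left(|\A'|+\frac{|X'|}{k}\right)\right).$$
Each point of $X$ survives with probability $p^2$. Taking expectations and using Claim~\ref{fewpieces}, we get
$$p^2|T|=O\left(k^{28/29}\cdot\frac{8p^2|X|}{k}\right).$$
Dividing by $p^2$ gives $|T|=O(|X|/k^{1/29})$, as required. \qed

\begin{thebibliography}{FFPP10}

\bibitem[AK26]{AK26} E. Ackerman and B. Keszegh, On the maximum number of tangencies among $1$-intersecting curves, arXiv:2603.11885, 2026.

\bibitem[ACNS82]{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn, and E. Szemer\'edi, Crossing-free subgraphs, in: {\em Theory and Practice of Combinatorics}, North-Holland Math. Stud. {\bf 60}, 1982, 9--12.

\bibitem[Be19]{Be19} M. Bechler-Speicher, A crossing lemma for families of Jordan curves with a bounded intersection number, arXiv:1911.07287, 2019.

\bibitem[CS89]{CS89} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, {\em Discrete Comput. Geom.} {\bf 4} (1989), 387--421.

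\bibitem[FFPP10]{FFPP10} J. Fox, F. Frati, J. Pach, and R. Pinchasi, Crossings between curves with many tangencies, in: {\em An Irregular Mind}, Bolyai Soc. Math. Stud. {\bf 21}, 2010, 251--260.

\bibitem[KP23]{KP23} B. Keszegh and D. P\'alv\"olgyi, The number of tangencies between two families of curves, {\em Combinatorica} {\bf 43} (2023); arXiv:2111.08787.

\bibitem[KST54]{KST54} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.} {\bf 3} (1954), 50--57.

\bibitem[Le83]{L} T. Leighton, {\em Complexity Issues in VLSI}, MIT Press, Cambridge, 1983.

\bibitem[LT79]{LT79} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, {\em SIAM J. Appl. Math.} {\bf 36} (1979), 177--189.

\bibitem[LT80]{LT80} R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, {\em SIAM J. Comput.} {\bf 9} (1980), 615--627.

\bibitem[Mu02]{Mu02} D. Mubayi, Intersecting curves in the plane, {\em Graphs Combin.} {\bf 18} (2002), 583--589.

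\bibitem[PRT16a]{PRT15} J. Pach, N. Rubin, and G. Tardos, On the Richter--Thomassen conjecture about pairwise intersecting closed curves, {\em Combin. Probab. Comput.} {\bf 25} (2016), 941--958.

\bibitem[PRT16b]{PRT16} J. Pach, N. Rubin, and G. Tardos, Beyond the Richter--Thomassen conjecture, in: {\em Proc. 27th ACM-SIAM Symposium on Discrete Algorithms}, 2016, 957--968.

\bibitem[PRT18]{PRT18} J. Pach, N. Rubin, and G. Tardos, A Crossing Lemma for Jordan curves, {\em Adv. Math.} {\bf 331} (2018), 908--940. Theorem numbers refer to arXiv:1708.02077.

\bibitem[PST00]{PST00} J. Pach, J. Spencer, and G. T\'oth, New bounds on crossing numbers, {\em Discrete Comput. Geom.} {\bf 24} (2000), 623--644.

\bibitem[RiT95]{RiT95} R. B. Richter and C. Thomassen, Intersections of curve systems and the crossing number of $C_5\times C_5$, {\em Discrete Comput. Geom.} {\bf 13} (1995), 149--159.

\bibitem[Sa99]{Sa99} G. Salazar, On the intersections of systems of curves, {\em J. Combin. Theory Ser. B} {\bf 75} (1999), 56--60.

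\bibitem[TT98]{TT98} H. Tamaki and T. Tokuyama, How to cut pseudoparabolas into segments, {\em Discrete Comput. Geom.} {\bf 19} (1998), 265--290.

\end{thebibliography}
\end{document}
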